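\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbf A}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ea}[1]{E^{\mathrm{aff}}_{#1}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title[Indivisibility beyond the Kohnen--Ono bound]
{Class numbers of imaginary quadratic fields: indivisibility beyond the Kohnen--Ono bound}
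\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kohnen and Ono showed in 1999 that, for each prime $p\ge5$, there are $\gg\sqrt X/\log X$ imaginary quadratic fields with absolute discriminant at most $X$ and class number prime to $p$. We prove that there are at least $\sqrt X(\log X)^{0.73}$. The bound is unconditional and holds for every $X$ beyond a threshold independent of $p$. It remains true under Wiles's local conditions, and it has an analogue for cusp forms of half-integral weight.

The proof applies Sturm's theorem to determinants formed from translates of $U_Lf$, where $f$ is a generating series for class numbers and $L$ is composite. A single suitable $L$ then yields many discriminants, each only slightly larger than $L$.
\end{abstract}
\maketitle

\section{Introduction}

Let $h(D)$ be the class number of the imaginary quadratic field of discriminant $D$. Genus theory tells us when $h(D)$ is odd, but no such criterion is known for divisibility by an odd prime $p$. Cohen and Lenstra \cite{CL} conjecture that $p\nmid h(D)$ for a positive proportion of $D$. For $p=3$ this follows from the theorem of Davenport and Heilbronn \cite{DH}. For $p\ge5$, Hartung's argument \cite{Hartung} gives infinitely many such $D$, and Kohnen and Ono \cite{KO} proved that
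\begin{equation}\label{eq:KO}
\#\{-X\le D<0:\ p\nmid h(D)\}\gg\frac{\sqrt X}{\log X}.
\end{equation}
They apply the operators $U_\ell$ and $V_\ell$ to a form of weight $3/2$. For a suitable prime $\ell$, Sturm's theorem then produces one discriminant of size $O(\ell^2)$ divisible by $\ell$. The right side of \eqref{eq:KO} is the number of available primes $\ell$.

Later work has carried this bound to other families. James and Ono \cite{JO} treated cusp forms, with applications to Selmer groups. Wiles \cite{Wiles} proved the existence of fields with $p\nmid h(D)$ and prescribed local behaviour, and Beckwith \cite{Beckwith} obtained \eqref{eq:KO} for them. Takai \cite{Takai} studied CM extensions of totally real fields. Ho\`ang \cite{Hoang} recently reached $\sqrt X/\log X$ in that setting under a nonvanishing hypothesis, with constants independent of $p$. None of these results exceeds the order of magnitude in \eqref{eq:KO}. Bella\"iche, Green and Soundararajan \cite{BGS} obtained $\gg\sqrt X/\log\log X$ nonzero coefficients modulo $p$ for forms of half-integral weight. Their count includes all square multiples of an index, so it does not count fields.

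We improve \eqref{eq:KO} by a factor $(\log X)^{1.73}$. In particular, the number of fields grows faster than $\sqrt X$.

\medskip
\noindent\textbf{Main result.}

Let $S_+,S_-,S_0$ be disjoint finite sets of odd primes. Call a prime $p\ge5$ \emph{admissible} if it lies in none of them and
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item no prime of $S_+$ is $-1$ modulo $p$;
\item no prime of $S_-$ is both $1$ modulo $p$ and $3$ modulo $4$;
\item no prime of $S_0$ is $1$ modulo $p$.
\end{enumerate}
Let $N_p(X)$ be the number of imaginary quadratic fields with $|D|\le X$ and $p\nmid h(D)$ in which the primes of $S_+$ split, those of $S_-$ are inert, and those of $S_0$ ramify. Wiles's theorem \cite[Theorem~A]{Wiles} says that, for admissible $p$, we have $N_p(X)\ge1$ for some $X$.

\begin{maintheorem}
There is a number $X_0$, depending only on $S_+,S_-,S_0$, such that
\[
N_p(X)\ge\sqrt X\,(\log X)^{0.73}
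\qquad\text{for every admissible $p$ and every $X\ge X_0$.}
\]
In particular, for every prime $p\ge5$ and every $X$ larger than an absolute constant,
\[
\#\{-X\le D<0:\ D\text{ fundamental},\ p\nmid h(D)\}\ge\sqrt X\,(\log X)^{0.73}.
\]
\end{maintheorem}

The method also applies to cusp forms, whose coefficients are related to central values of quadratic twists by Waldspurger's theorem.

\begin{theorem}\label{thm:cusp}
Let $f=\sum a(n)q^n$ be a nonzero cusp form of weight $\kappa+\frac12\ge\frac32$ on $\Gamma_0(N)$, with trivial character and integer coefficients. Suppose that $f$ is an eigenform of $T(\ell^2)$ for all primes $\ell\nmid N$, with the eigenvalues of a newform of weight $2\kappa$ without complex multiplication. Then there is an integer $d_0\ge1$ such that, for every sufficiently large prime $p$,
\[
\#\{d\le X:\ d\text{ squarefree},\ p\nmid a(d_0d)\}\ge\sqrt X\,(\log X)^{0.73}
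\qquad(X\ge X_0(f,p)).
\]
\end{theorem}

It is natural to replace the prime $\ell$ of Kohnen and Ono by a squarefree integer $L$ near $\sqrt X$. The difficulty is that one discriminant of size $X$ may have a great many divisors near $\sqrt X$, so different values of $L$ need not give different fields. For suitable $L$ we show that either $L$ has many multiples with $p\nmid h(D)$, or the multiples produced are only slightly larger than $L$. In the second case they almost determine $L$. Moreover, there are $\gg2^{\omega(M)}$ of them, where $M$ is a divisor of $L$ near $\sqrt L$ and $\omega(M)$ is its number of prime factors.

To do this we write $L=AB$ and sort the terms of $U_Lf$ into a matrix according to their exponents modulo $A$ and modulo $B$. Its minors are essentially modular forms, so Sturm's theorem bounds its rank in terms of its first few coefficients. If few fields contribute, the column space is almost invariant under multiplication of the variable by roots of unity of small order. It is then almost invariant under roots of unity of very large order, and hence close to a constant subspace. Irreducibility of the Steinberg representation, or of its nontrivial constituent modulo $p$, forces the rank to be large. On the other hand, one field contributes to only a fraction $2^{-\omega(A)}$ of the rows, because its indices differ by squares.

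The mean value of $2^{\omega(L)}$ is logarithmic, so this argument does not improve the exponent $\frac12$. It remains far from the Cohen--Lenstra prediction, and we treat only the base field $\QQ$.

Section~\ref{sec:prelim} gives a form of Sturm's bound for ranks, together with auxiliary lemmas. Section~\ref{sec:operators} describes the translates of $U_Lf$. Section~\ref{sec:cover} proves that the indices of nonzero coefficients occupy many residue classes, and Section~\ref{sec:production} converts this into new indices. Section~\ref{sec:divisors} counts the integers $L$ that can be used. The two theorems are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{ss:notation}
Write $e(z)=\exp(2\pi iz)$, $q=e(\tau)$ and $\theta=\sum_{n\in\ZZ}q^{n^2}$. The letter $\ell$ denotes a prime. Fix a holomorphic modular form $f=\sum_{n\ge0}a(n)q^n$ of weight $\kappa+\frac12\ge\frac32$ on $\Gamma_0(N)$, where $4\mid N$, with trivial character and integer coefficients. Put $\chi_n(\ell)=\bigl(\frac{(-1)^\kappa n}{\ell}\bigr)$. We assume that there are integers $\lambda_\ell$ with
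\begin{equation}\label{eq:hecke}
a(\ell^2n)+\ell^{\kappa-1}\chi_n(\ell)a(n)+\ell^{2\kappa-1}a(n/\ell^2)=\lambda_\ell a(n)
\qquad(\ell\nmid N).
\end{equation}
Let $c=1$ if $\kappa$ is odd and $c=3$ if $\kappa$ is even. Then $\theta^cf$ has even weight $w$, and we put $C=w\,[\SL_2(\ZZ):\Gamma_0(N)]$.

Let $p\nmid N$ be a prime and $k=\overline{\FF}_p$. Congruences without a stated modulus are modulo $p$. A \emph{level} is a squarefree positive integer prime to $Np$. An integer $d\ge1$ is \emph{basic} if $\ell^2\nmid d$ for all $\ell\nmid N$. The set we wish to count is
\[
\cD=\{d\text{ basic}:\ a(d)\not\equiv0\}.
\]
Every $n\ge1$ is uniquely $du^2$ with $d$ basic and $(u,N)=1$, and $a(d)$ divides $a(n)$ by \eqref{eq:hecke}. Thus, if $L$ is a level, $(n,L)=1$ and $a(Ln)\not\equiv0$, then
\begin{equation}\label{eq:shape}
n=(d/L)u^2\qquad\text{with }d\in\cD,\quad L\mid d,\quad u\ge1.
\end{equation}

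Throughout, $X$ is large, and
\[
\cL=\log\log X,\qquad R=\exp(\cL^3).
\]
Note that $(\log X)^{O(\cL)}=R^{o(1)}$ and $R=X^{o(1)}$. Implied constants and $o(1)$ terms may depend on $N$, on $\kappa$, and on the set $\cP$ of Section~\ref{sec:divisors}. They are otherwise independent of $p$.

\subsection{Sturm's bound for ranks}
Fix a prime of $\overline\QQ$ above $p$. For a level $Q$, consider the forms of even weight $j$ on $\Gamma_0(N)\cap\Gamma(Q)$ whose coefficients lie in $\QQ(e(1/NQ))$ and are integral at this prime. Let $\cM_j(Q)\subseteq k[[q^{1/Q}]]$ be the $k$-span of their reductions. By the $q$-expansion principle (\cite[VII.3]{DR}, \cite[\S1.6]{Katz}), the action of $\Gamma_0(N)$ preserves integrality. Hence $G_Q=\SL_2(\ZZ/Q\ZZ)$ acts $k$-linearly on $\cM_j(Q)$, compatibly with products. Radu \cite{Radu} used this principle to study coefficients in arithmetic progressions.

Let $0\ne F\in\cM_j(Q)$. Lift $F$ to characteristic zero, and apply Sturm's theorem \cite{Sturm} to the product of its translates, which is a form on $\Gamma_0(N)$. With $\ord q=1$, this gives
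\begin{equation}\label{eq:sturm}
\frac1{|G_Q|}\sum_{\gamma\in G_Q}\ord(F|\gamma)\le\frac j{12}[\SL_2(\ZZ):\Gamma_0(N)].
\end{equation}
Ranks of matrices of power series are taken over the field of Laurent series.

\begin{lemma}\label{lem:rank}
Let $\bA$ be a matrix of rank $\rho$ with entries in $\cM_w(Q)$. Then $\bA|\gamma$ has rank $\rho$ for every $\gamma\in G_Q$. Let $\eta,K>0$. Suppose that, for a proportion at least $\eta$ of all $\gamma$, the matrix $\bA|\gamma$ is congruent modulo $q^K$ to a matrix over $k[[q^{1/Q}]]$ of rank at most $r$. Then
\[
\rho\le r+\frac{C\rho}{12\eta K}.
\]
\end{lemma}

\begin{proof}
A minor of $\bA$ vanishes if and only if its translates do, which gives the first assertion. Suppose that $\rho>r$, and let $F\in\cM_{w\rho}(Q)$ be a nonzero minor of size $\rho$. For each $\gamma$ as in the hypothesis, multilinearity of the determinant gives $\ord(F|\gamma)\ge(\rho-r)K$. By \eqref{eq:sturm}, $\eta(\rho-r)K\le C\rho/12$.
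\end{proof}

\subsection{Almost invariant subspaces}
A real function $\psi$ on the subspaces of a finite-dimensional vector space is \emph{submodular} if
\[
\psi(Z+Z')+\psi(Z\cap Z')\le\psi(Z)+\psi(Z').
\]
The formula $\dist(Z,W)=2\dim(Z+W)-\dim Z-\dim W$ defines a metric on subspaces, and it is submodular in $Z$. The next lemma uses the standard argument for the Harder--Narasimhan filtration. For statements of the type (b), see also \cite{KP,PR}.

\begin{lemma}\label{lem:submodular}
Let a finite group $\Delta$ act semilinearly on a finite-dimensional vector space.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item A $\Delta$-invariant submodular function taking finitely many values attains its minimum at a $\Delta$-stable subspace.
\item If $\dist(W,\sigma W)\le r$ for all $\sigma\in\Delta$, then $\dist(W_0,W)\le r$ for some $\Delta$-stable subspace $W_0$.
\end{enumerate}
\end{lemma}

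\begin{proof}
The sum of two minimizers is a minimizer. There is therefore a largest one, and it is stable. This proves (a). For (b), apply (a) to $\psi(Z)=|\Delta|^{-1}\sum_\sigma\dist(Z,\sigma W)$. A stable minimizer $W_0$ satisfies $\dist(W_0,W)=\psi(W_0)\le\psi(W)\le r$.
\end{proof}

\subsection{Primes and quadratic characters}
Given numbers $c_\ell$ with $|c_\ell|\le1$, call a character $\chi$ \emph{biased} for $(c_\ell)$ if
\[
\Bigl|\sum_{V<\ell\le2V}c_\ell\chi(\ell)\Bigr|>\frac V{(\log X)^4}
\]
for some $V=2^iR\le X$, where $i\ge0$ is an integer.

\begin{lemma}\label{lem:sieve}
Uniformly in $(c_\ell)$, at most $X^{o(1)}$ primitive characters of conductor at most $X^{22}$ are biased.
\end{lemma}

\begin{proof}
Fix $V$, and let $j$ be least with $V^j\ge X^{44}$. The $j$th power of the sum is $\sum_{n\le(2V)^j}b_n\chi(n)$, with $\sum|b_n|^2\le j!\,V^j$. By the large sieve \cite[Theorem~7.13]{IK}, the number of characters biased at $V$ is at most $2(2j(\log X)^8)^j$. This is $X^{o(1)}$, since $j\ll\log X/\cL^3$. There are $O(\log X)$ values of $V$.
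\end{proof}

Part (b) below follows an argument of Erd\H os \cite{Erdos}.

\begin{lemma}\label{lem:primes}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $V$ exceeds an absolute constant and $b\in\ZZ$, then at least a third of the primes in $(V,2V]$ are neither $0$ nor $b$ modulo $p$.
\item Let $M$ be large, odd and squarefree, and let $V\asymp M\log M$. The squares of any $\gg V/\log V$ primes in $(V,2V]$ occupy $\gg\phi(M)2^{-\omega(M)}$ classes modulo $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), recall that $p$ is odd. Use the prime number theorem in progressions if $p\le100$, the Brun--Titchmarsh inequality if $100<p\le\sqrt V$, and the trivial bound if $p>\sqrt V$.

In (b) there are $\gg M$ primes, all larger than $M$. By the sieve bound for prime pairs \cite[Theorem~3.11]{HR}, the number of pairs that are congruent modulo $M$ is
\[
\ll M+\sum_{1\le j\le V/M}\frac{jM}{\phi(jM)}\frac V{(\log V)^2}\ll\frac{M^2}{\phi(M)}.
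\]
By Cauchy--Schwarz the primes occupy $\gg\phi(M)$ reduced classes. Squaring is $2^{\omega(M)}$-to-one on reduced classes.
\end{proof}

\section{The operator \texorpdfstring{$U_L$}{U} and its translates}\label{sec:operators}

\subsection{The projective line}
For a level $Q$, let $\VV_Q=k[\PP^1(\ZZ/Q\ZZ)]=\bigotimes_{\ell\mid Q}\VV_\ell$, with $G_Q$ acting on the right. We identify $b\in\ZZ/Q\ZZ$ with the point $(1:b)$, and write $\infty=(0:1)$. For $\Omega\subseteq\PP^1(\FF_\ell)$, let $k[\Omega]_0$ be the space of combinations of points of $\Omega$ whose coefficients sum to zero. Put
\[
E_Q=\bigotimes_{\ell\mid Q}k[\PP^1(\FF_\ell)]_0,\qquad
\Ea Q=\bigotimes_{\ell\mid Q}k[\FF_\ell]_0.
\]
Their dimensions are $Q$ and $\phi(Q)$. Since $\SL_2(\FF_\ell)$ is doubly transitive on $\PP^1(\FF_\ell)$, the translates of $\Ea Q$ span $E_Q$. The vectors
\[
\epsilon_r=\frac1Q\sum_{b\bmod Q}e(-rb/Q)\,[b]\qquad(r\bmod Q)
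\]
are pure tensors whose factor at $\ell$ depends only on $r$ modulo $\ell$. Those with $(r,Q)=1$ form a basis of $\Ea Q$.

\begin{lemma}\label{lem:steinberg}
A $G_Q$-submodule of $E_Q$ either contains $\Ea Q$ or has dimension at most $Q-\phi(Q)$.
\end{lemma}

\begin{proof}
Let $\overline E_\ell$ be the quotient of $E_\ell$ by the constant vectors that it contains. Its dimension is $\ell$ or $\ell-1$. As $p\ne2,\ell$, it is an irreducible $k[\SL_2(\FF_\ell)]$-module; see \cite{Mortimer} or \cite[Chapter~9]{Bonnafe}. Thus $\bigotimes_{\ell\mid Q}\overline E_\ell$ is irreducible under $G_Q$. A submodule $Z$ of dimension greater than $Q-\phi(Q)$ has nonzero image in this quotient, and so maps onto it.

The group of upper unipotent matrices has order prime to $p$, and each of its characters occurs once in $E_Q$. The eigenvectors $\epsilon_r$ with $(r,Q)=1$ have nonzero image in the quotient. Hence they all lie in $Z$.
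\end{proof}

\subsection{The forms \texorpdfstring{$F_{L,t}$}{F}}
Let $L$ and $t$ be coprime levels. By \cite[\S1]{Shimura}, both $U_Lf=\sum a(Ln)q^n$ and $\theta(L\tau)$ are forms on $\Gamma_0(NL)$ with character $\bigl(\frac{4L}\cdot\bigr)$. So $\theta(L\tau)^c\,U_Lf$ has weight $w$ and trivial character. Replacing $\tau$ by $\tau/Lt$, we see that
\[
F_{L,t}(\tau)=\theta(\tau/t)^c\sum_{n\ge0}a(Ln)q^{n/Lt}
\]
is a form of weight $w$ on $\Gamma_0(N)\cap\Gamma^0(Lt)$. We abbreviate $F_{L,1}$ to $F_L$.

For $\gamma\in G_{Lt}$, the translate $F_{L,t}|\gamma$ depends only on the point of $\PP^1(\ZZ/Lt\ZZ)$ given by the top row of $\gamma$. This defines an equivariant linear map $\VV_{Lt}\to\cM_w(Lt)$, written $v\mapsto F_{L,t}[v]$. For $b\in\ZZ/Lt\ZZ$,
\begin{equation}\label{eq:affine}
F_{L,t}[b]=\theta\Bigl(\frac{\tau+b}t\Bigr)^c\sum_{n\ge0}a(Ln)\,e(nb/Lt)\,q^{n/Lt}.
\end{equation}

A factorization $L=AB$ gives a pairing $(v,v')\mapsto F_{L,t}[v\otimes v']$ between $\VV_A$ and $\VV_{Bt}$. It also gives a matrix $\Phi_t(x)$ over $k[[x]]$. Its rows are indexed by $(\ZZ/A\ZZ)^\times$, and its columns by $(\ZZ/B\ZZ)^\times\times\ZZ/t\ZZ$. Each entry is $\sum a(Ln)x^n$, summed over the corresponding class of $n$ modulo $Lt$.

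\begin{lemma}\label{lem:matrix}
In suitable bases, the pairing between $\Ea A$ and $\Ea B\otimes k[\ZZ/t\ZZ]$ has matrix $\Phi_t(q^{1/Lt})\,\mathbf U$, where $\mathbf U$ is invertible over $k[[q^{1/Lt}]]$.
\end{lemma}

\begin{proof}
The theta factor in \eqref{eq:affine} is a unit depending only on $b$ modulo $t$, so it can be removed by scaling columns. Then pass to the basis $\epsilon_r$.
\end{proof}

\subsection{Attained levels}
For $\ell\nmid Np$, put $v_\ell=\ell^{-1}\sum_{b\in\FF_\ell}[b]-[\infty]\in E_\ell$. For a level $Q$, let $a_Q(n)$ be the coefficients of
\[
\prod_{\ell\mid Q}\bigl((\ell+1)U_{\ell^2}-\ell\lambda_\ell\bigr)f.
\]
If $\ell^2\nmid n$ for all $\ell\mid Q$, then \eqref{eq:hecke} gives
\begin{equation}\label{eq:twist}
a_Q(n)=a(n)\prod_{\ell\mid Q}\bigl(\lambda_\ell-(\ell+1)\ell^{\kappa-1}\chi_n(\ell)\bigr).
\end{equation}

\begin{lemma}\label{lem:trace}
Let $L$ and $Q$ be coprime levels, and let $r\in\ZZ/L\ZZ$. Then
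\[
F_{LQ}\Bigl[\epsilon_r\otimes\bigotimes_{\ell\mid Q}v_\ell\Bigr]
=\theta^c\sum_{n\equiv r\ (\mathrm{mod}\ L)}a_Q(Ln)\,q^{n/L}.
\]
\end{lemma}

\begin{proof}
Let $s_\ell\in\VV_\ell$ be the sum of all points, and $s'_\ell$ the sum of the points of $\FF_\ell$. For every level $J$ prime to $\ell$, we claim that
\begin{equation}\label{eq:trace}
F_{J\ell}[v\otimes s_\ell]=\ell\lambda_\ell F_J[v]\qquad(v\in\VV_J).
\end{equation}
By \eqref{eq:hecke} and \cite[Theorem~1.7]{Shimura}, $U_Jf$ is an eigenform of $T(\ell^2)$ with eigenvalue $\lambda_\ell$. By the definition of this operator, the trace of $\theta(Jz)^c(U_Jf)(z/\ell^2)$ from $\Gamma_0(NJ)\cap\Gamma^0(\ell^2)$ to $\Gamma_0(NJ)$ is $\ell^2\lambda_\ell F_J(Jz)$. Its trace to the intermediate group $\Gamma_0(NJ)\cap\Gamma^0(\ell)$ is the sum of its translates by $0,\ell,\dots,(\ell-1)\ell$, which is $\ell F_{J\ell}(Jz)$. This proves \eqref{eq:trace} for $v=[0]$, and equivariance gives the general case.

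Next, if $J\mid Q$, then \eqref{eq:affine} gives
\[
F_{LJ}\Bigl[\epsilon_r\otimes\bigotimes_{\ell\mid J}s'_\ell\Bigr]
=J\theta^c\sum_{n\equiv r\ (\mathrm{mod}\ L)}a(J^2Ln)\,q^{n/L}.
\]
Write $v_\ell=\frac{\ell+1}\ell s'_\ell-s_\ell$, expand the tensor product, and apply these two identities.
\end{proof}

We call a level $L>1$ \emph{attained} if it divides an element of $\cD$. By \eqref{eq:shape} and \eqref{eq:affine}, this holds exactly when $F_L$ is nonzero on $\Ea L$. It is also equivalent to $F_L$ being nonzero on $E_L$, which is spanned by translates of $\Ea L$.

\begin{lemma}\label{lem:attained}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item An attained level $L$ divides some $d\in\cD$ with $d\le CL^5$.
\item Let $LQ>1$ be a level, and let $d\in\cD$ be divisible by $L$. If $\lambda_\ell\not\equiv(\ell+1)\ell^{\kappa-1}\chi_d(\ell)$ for all $\ell\mid Q$, then $LQ$ is attained.
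\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some $F_L[\epsilon_r]$ with $(r,L)=1$ is nonzero. By \eqref{eq:sturm}, its order is at most $CL^3$. Thus $a(Ln)\not\equiv0$ for some $n\le CL^4$ prime to $L$.

(b) By \eqref{eq:twist}, $a_Q(d)\not\equiv0$. Lemma~\ref{lem:trace} with $r=d/L$ shows that $F_{LQ}$ is nonzero on $E_{LQ}$.
\end{proof}

\section{Residue classes of the indices}\label{sec:cover}

The following proposition is the main step.

\begin{proposition}\label{prop:cover}
Let $L=AB\le X$ be an attained level with $\omega(L)\le3\cL$, all of whose prime factors exceed $R$. Put
\[
S=\{1\le n\le R^2L:\ (n,L)=1,\ a(Ln)\not\equiv0\}.
\]
Suppose that every class modulo $B$ contains at most $R^{8/5}$ elements of $S$. Then $S$ meets at least $\phi(A)/2$ classes modulo $A$.
\end{proposition}

\begin{proof}
Let $r$ be the number of classes met, and put $\varepsilon=(\log X)^{-2}$. Let $W_t\subseteq k((x))^{\phi(A)}$ be the column space of $\Phi_t(x)$. It is nonzero, because $L$ is attained.

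\emph{Step 1: an upper bound for the rank.} We show that
\begin{equation}\label{eq:upper}
\dim W_t\le(1+\varepsilon)r\qquad\text{if }t\le R^{9/5}\text{ and }\omega(t)\le2.
\end{equation}
Given sets $\Omega_\ell\subseteq\PP^1(\FF_\ell)$ for $\ell\mid Lt$, restrict the pairing between $\VV_A$ and $\VV_{Bt}$ as follows. Replace $\VV_\ell$ by $k[\Omega_\ell]_0$ when $\ell\mid L$, and by $k[\Omega_\ell]$ when $\ell\mid t$. Call the resulting matrix $\bA_\Omega$. In corresponding bases, $\bA_\Omega|\gamma=\bA_{\Omega\gamma}$. If $\Omega_\ell=\FF_\ell$ for all $\ell$, the rank is $\dim W_t$ by Lemma~\ref{lem:matrix}.

If a space is the sum of $n$ subspaces, one of them can be omitted while losing at most a fraction $1/n$ of the dimension. By iteration, some $n'$ of them span at least a fraction $n'/n$. We apply this to the row or column space, one prime at a time, with $n'=\lceil(1-\delta)n\rceil$ and $\delta=(\log X)^{-3}$. The subspaces are indexed by the $\ell-1$ vectors $[b]-[0]$ when $\ell\mid L$, and by the $\ell$ vectors $[b]$ when $\ell\mid t$. We obtain sets $\Omega_\ell\subseteq\FF_\ell$ with
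\[
\rk\bA_\Omega\ge(1-\delta)^{\omega(Lt)}\dim W_t,\qquad
|\Omega_\ell|\le(1-\delta/2)(\ell+1).
\]

For a proportion at least $(\delta/2)^{\omega(Lt)}=R^{-o(1)}$ of all $\gamma\in G_{Lt}$, none of the sets $\Omega_\ell\gamma$ contains $\infty$. For such $\gamma$, Lemma~\ref{lem:matrix} shows that $\bA_\Omega|\gamma$ is $\Phi_t(q^{1/Lt})$ multiplied on both sides by matrices of power series. Deleting the terms with $n>R^2L$ from $\Phi_t$ leaves $r$ nonzero rows. Lemma~\ref{lem:rank} therefore applies with $K=R^2/t\ge R^{1/5}$, and gives $\rk\bA_\Omega\le(1+R^{-1/6})r$. Since $\delta\omega(Lt)=o(\varepsilon)$, we obtain \eqref{eq:upper}. In particular $r\ge1$.

\emph{Step 2: a matching lower bound.} Take the least element of $S$ in each of the $r$ classes modulo $A$. At most $rR^{8/5}$ pairs of these integers are congruent modulo $B$, and each difference has $O(\log X)$ prime factors. Average over the primes $m\in(R^{7/4},2R^{7/4}]$ not dividing $pL$. For one of them, at most $\varepsilon r$ pairs are congruent modulo $Bm$.

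The leading terms of the rows of $\Phi_m$ then occur in at least $(1-\varepsilon)r$ different columns. Each row has its leading term in just one column. Dividing each nonzero row by its leading power of $x$ and putting $x=0$, we find
\begin{equation}\label{eq:lower}
\rho:=\dim W_m\ge(1-\varepsilon)r.
\end{equation}

\emph{Step 3: roots of unity of large order.} Choose distinct primes $m_1,\dots,m_j$, all different from $p$, in $(\log X,(\log X)^2]$, with product $P\ge X^5$ and $j=O(\log X)$. Let $\mu_P\subset k^\times$ act on $k((x))^{\phi(A)}$ by $x\mapsto\zeta x$.

The space $W_{mm_i}$ contains $W_m$. It is stable under $\mu_{m_i}$, which multiplies each column of $\Phi_{mm_i}$ by a scalar. By \eqref{eq:upper} and \eqref{eq:lower},
\[
\dist(W_m,\zeta W_m)\le4\varepsilon r\qquad(\zeta\in\mu_{m_i}).
\]
The triangle inequality gives $\dist(W_m,\zeta W_m)\le4j\varepsilon r$ for every $\zeta\in\mu_P$. By Lemma~\ref{lem:submodular}(b), there is a $\mu_P$-stable subspace $W_0$ with
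\[
\dist(W_0,W_m)\le4j\varepsilon r=o(\rho).
\]

By Galois descent, $W_0$ is defined over $k((x^P))$. Hence the direct summand $W_0\cap k[[x]]^{\phi(A)}$ has a basis with entries in $k[[x^P]]$. Let $Z_0$ be the space of constant row vectors that annihilate the constant terms of this basis. Then
\begin{equation}\label{eq:dimZ}
\dim Z_0=\phi(A)-\dim W_0=\phi(A)-(1+o(1))r,
\end{equation}
and $Z_0$ maps $W_0\cap k[[x]]^{\phi(A)}$ into $x^Pk[[x]]$.

View $\Phi_m$ as a map of free $k[[x]]$-modules. The inverse image of $W_0$ is a direct summand of corank $o(\rho)$. So $\Phi_m=\Phi'+\Phi''$ over $k[[x]]$, where the columns of $\Phi'$ lie in $W_0$ and $\rk\Phi''=o(\rho)$. Writing a basis of $Z_0$ as a matrix, we conclude that $Z_0\Phi_m$ is congruent modulo $x^P$ to a matrix of rank $o(\rho)$.

\emph{Step 4: irreducibility.} For a subspace $Z\subseteq E_A$, let $\rk(Z)$ be the rank of its pairing with $\Ea B\otimes k[\ZZ/m\ZZ]$ under $F_{L,m}$. This function is submodular. It is $G_A$-invariant by Lemma~\ref{lem:rank}, since $G_A$ acts trivially on $\VV_{Bm}$. Lemma~\ref{lem:matrix} gives $\rk(\Ea A)=\rho$ and identifies $Z_0$ with a subspace of $\Ea A$.

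Apply Lemma~\ref{lem:rank} to $Z_0$ using only $\gamma=1$, with $\eta=(Lm)^{-3}$ and $K=P/Lm$. Since $P\ge C(Lm)^4$, Step 3 gives $\rk(Z_0)=o(\rho)$.

Suppose now that $r<\phi(A)/2$, and put
\[
\psi(Z)=\rk(Z)-\frac\rho A\dim Z.
\]
We have $\phi(A)=(1-o(1))A$, so \eqref{eq:dimZ} gives $\psi(Z_0)\le-\rho/4$. By Lemma~\ref{lem:submodular}(a), some $G_A$-submodule $Z$ also has $\psi(Z)\le-\rho/4$. If $Z\supseteq\Ea A$, then $\psi(Z)\ge\rho-\rho=0$. Otherwise Lemma~\ref{lem:steinberg} gives $\dim Z=o(A)$, and $\psi(Z)\ge-o(\rho)$. Both cases are impossible.
\end{proof}

\section{Production of new indices}\label{sec:production}

\subsection{Statement}
Define $Y$ and $Y'$ by
\[
C(64R^7Y^2)^2=X,\qquad Y'=4R^4Y.
\]
We consider levels
\begin{equation}\label{eq:L}
L=MM'\ell_1,\qquad Y<M\le2Y,\quad Y'<M'\le2Y',\quad R^2<\ell_1\le2R^2,
\end{equation}
where $\ell_1$ is prime, $\omega(L)\le3\cL$, and every prime factor of $MM'$ exceeds $R^{11}$. Thus $4R^6Y^2<L\le32R^6Y^2$. Put
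\[
\cD_L=\{d\in\cD:\ d\le X,\ L\mid d\}.
\]

Since $p$ is odd, for each $\ell\nmid Np$ we may choose a sign $c_\ell=\pm1$ with $\lambda_\ell\not\equiv c_\ell\ell^{\kappa-1}$. If also $\ell\not\equiv-1$, choose $c'_\ell=\pm1$ with $\lambda_\ell\not\equiv c'_\ell(\ell+1)\ell^{\kappa-1}$. Set all remaining terms of the two sequences equal to zero. We call $L$ \emph{good} if
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=*]
\item $L$ is attained;
\item $|\cD_L|\le R^{3/2}$;
\item for no $d\in\cD_L$ is $\chi_d$ biased for $(c_\ell)$ or $(c'_\ell)$.
\end{enumerate}

\begin{proposition}\label{prop:production}
Let $L$ be good. For $\gg R/\log R$ primes $\ell_2\in(R,2R]$, there are $\gg2^{\omega(M)}$ elements of $\cD_L$ of the form $L\ell_2n$ with $n\le R^{11}$.
\end{proposition}

The proof first obtains a matrix of large rank at level $L$, and then finds that matrix inside one of level $L\ell_2$.

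\subsection{Proof of Proposition~\ref{prop:production}}
A \emph{square class} modulo $M$ is one of the $2^{\omega(M)}$ cosets of the squares in $(\ZZ/M\ZZ)^\times$.

\emph{Step 1: small indices in many square classes.} Take $A=M\ell_1$ and $B=M'$ in Proposition~\ref{prop:cover}. Since $R^2L^2\le X$, every element of $S$ is $(d/L)u^2$ with $d\in\cD_L$. Here $u\le R\sqrt L\le M'$. Each class modulo $M'$ thus contains at most $R^{3/2}2^{\omega(M')}\le R^{8/5}$ elements of $S$. Hence $S$ meets at least $\phi(M\ell_1)/2$ classes modulo $M\ell_1$.

As $R\sqrt L\le6R^4Y$, the $d$ with $d/L>R^{15/2}$ contribute at most
\[
R^{3/2}\cdot6R^4Y\cdot R^{-15/4}=o(\phi(M\ell_1))
\]
elements of $S$. The elements contributed by any one $d$ lie in a single square class modulo $M$. There is therefore a set $I\subseteq\cD_L$ with $|I|\ge2^{\omega(M)}/3$ such that the integers $d/L$, $d\in I$, are at most $R^{15/2}$ and lie in distinct square classes.

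By Lemma~\ref{lem:primes}(a), there are $\gg R/\log R$ primes $\ell_2\in(R,2R]$ with $c'_{\ell_2}\ne0$. By (G3), each $d\in I$ satisfies $\chi_d(\ell_2)=c'_{\ell_2}$ for at least a third of them. So, for at least a fifth of them, the set
\[
I'=\{d\in I:\ \chi_d(\ell_2)=c'_{\ell_2}\}
\]
has at least $|I|/6$ elements. Fix such a prime $\ell_2$.

\emph{Step 2: a matrix of rank $\gg M$.} Put $B'=M'\ell_1$. Let $\Psi(x)$ be the matrix with rows indexed by $(\ZZ/M\ZZ)^\times$ and columns by $(\ZZ/B'\ZZ)^\times$, whose entries are the sums $\sum a_{\ell_2}(Ln)x^n$ over the corresponding classes modulo $L$. The number $a_{\ell_2}(Ln)$ is an integer combination of $a(Ln)$ and $a(\ell_2^2Ln)$. Thus the exponents occurring in $\Psi$ still have the form \eqref{eq:shape}.

Choose $V=2^iR$ in $(\frac12M\log M,M\log M]$, and let $d\in I'$. By (G3), at least a third of the primes $u\in(V,2V]$ satisfy $\chi_d(u)=c_u\ne0$. For these, \eqref{eq:hecke} and \eqref{eq:twist} give $a_{\ell_2}(du^2)\not\equiv0$. By Lemma~\ref{lem:primes}(b), we can select $\gg M2^{-\omega(M)}$ of them with distinct squares modulo $M$. Letting $d$ vary, we obtain $\gg M$ exponents
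\[
n=(d/L)u^2\le4R^{15/2}M^2(\log M)^2\le R^2L
\]
which occur in distinct rows of $\Psi$.

Call such an $n$ \emph{isolated} if no other exponent $n'\le R^2L$ occurs in its column. We bound the number of $u$, for a fixed $d$, for which $n$ is not isolated. Write $n'=(d'/L)u'^2$ with $d'\in\cD_L$. For a given $d'$, we have $u'\equiv\xi u\pmod{B'}$, where $\xi$ is one of at most $2^{\omega(L)}$ square roots of $(d/L)(d'/L)^{-1}$. For each $\xi$, the point $(u,u')$ lies in a lattice of determinant $B'$ and in the box
\[
|u|\le2V,\qquad|u'|\le6R^4Y.
\]

If the lattice points in the box span the plane, their number is $\ll VR^4Y/B'\ll MR^{-2}\log X$. Otherwise they are multiples of one lattice vector $(u_0,u'_0)$. If a multiple gives $n\ne n'$, then $(d/L)u_0^2$ and $(d'/L)u_0'^2$ are distinct and congruent modulo $B'$, so one of them is at least $B'$. In that case at most $(R^2L/B')^{1/2}=R\sqrt M$ multiples are relevant.

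Summing over $d'$ and $\xi$, we lose at most $MR^{-1/2+o(1)}=o(M2^{-\omega(M)})$ values of $u$. Hence $\gg M$ of the chosen exponents are isolated. Each is the leading exponent of its column, and they lie in distinct rows. Therefore $\rk\Psi\gg M$.

\emph{Step 3: passage to level $L\ell_2$.} Consider the pairing given by $F_{L\ell_2}$ between
\[
\VV_M\qquad\text{and}\qquad\VV_{M'}\otimes E_{\ell_1}\otimes E_{\ell_2}.
\]
By Lemma~\ref{lem:trace}, its restriction to $\Ea M$ and $\Ea{B'}\otimes v_{\ell_2}$ has matrix $\theta^c\Psi(q^{1/L})$. So its rank is $\gg M$.

Each $E_{\ell_i}$ is a sum of two spaces $k[\Omega]_0$ with $|\Omega|\le(\ell_i+3)/2$: cover the projective line by two such sets with a common point. We may thus replace $E_{\ell_i}$ by one of these spaces $k[\Omega_i]_0$, for $i=1,2$, and obtain a matrix $\bA$ of rank $\rho\gg M$.

For at least a fifth of all $\gamma\in G_{L\ell_2}$, neither $\Omega_1\gamma$ nor $\Omega_2\gamma$ contains $\infty$. Then $\bA|\gamma$ is a restriction of the pairing between $\VV_M$ and $\VV_{M'}\otimes\Ea{\ell_1\ell_2}$. In these two spaces, the subspaces $\Ea M$ and $\Ea{M'\ell_1\ell_2}$ have codimension
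\[
\ll(M+M'\ell_1\ell_2)\cL R^{-11}=o(M).
\]
On the subspaces the pairing is described by Lemma~\ref{lem:matrix}. Let $r$ be the number of classes modulo $M$ met by
\[
S'=\{1\le n\le CL\ell_2:\ (n,L\ell_2)=1,\ a(L\ell_2n)\not\equiv0\}.
\]
It follows that $\bA|\gamma$ is congruent modulo $q^C$ to a matrix of rank at most $r+o(M)$. Lemma~\ref{lem:rank} gives $\rho\le r+o(M)+\frac5{12}\rho$, and so $r\gg M$.

Since $C(L\ell_2)^2\le X$, every element of $S'$ is $(d/L\ell_2)u^2$ with $d\in\cD_L$ and $\ell_2\mid d$. The $d$ with $d/L\ell_2>R^{11}$ contribute at most
\[
R^{3/2}(CL\ell_2/R^{11})^{1/2}\ll MR^{-1/2}
\]
elements. Every other $d$ accounts for at most $M2^{-\omega(M)}$ classes modulo $M$. As $r\gg M$, there are $\gg2^{\omega(M)}$ such $d$. \qed

\section{Integers with a divisor near the square root}\label{sec:divisors}

We need many products $MM'$ as in \eqref{eq:L} for which $\omega(M)$ is large. We count them by a second moment argument of the kind used by Hall and Tenenbaum \cite{HT} and Ford \cite{Ford}. Put
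\[
\alpha=\tfrac95,\qquad\beta=\tfrac38,\qquad\nu=\alpha+\beta,\qquad s=\alpha\log\alpha+\beta\log\beta.
\]
Then
\begin{equation}\label{eq:numbers}
\begin{gathered}
\mu:=\nu\log\nu-s=0.9998\ldots<1,\\
\vartheta:=s-\nu+2=0.5152\ldots,\qquad\alpha\log2=1.2476\ldots.
\end{gathered}
\end{equation}
Let $\cP$ be a Chebotarev set of primes of density $\sigma\ge0.9999$. The set of all primes is allowed.

\begin{proposition}\label{prop:divisors}
There are at least $YY'(\log X)^{-0.516}$ distinct squarefree integers of the form $MM'$ with
\[
\begin{gathered}
Y<M\le2Y,\qquad Y'<M'\le2Y',\\
\omega(M)=(\alpha+o(1))\cL,\qquad\omega(M')=(\beta+o(1))\cL,
\end{gathered}
\]
whose prime factors lie in $\cP\setminus\{p\}$ and exceed $R^{11}$.
\end{proposition}

\begin{proof}
Let $\omega(n,y)$ count the prime factors of $n$ up to $y$. Let $\mathcal A$ be the set of squarefree $M\in(Y,2Y]$, composed of the allowed primes, with
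\begin{equation}\label{eq:regular}
|\omega(M,y)-\alpha\log\log y|\le\cL^{2/3}\qquad(3\le y\le X).
\end{equation}
Define $\mathcal A'$ in the same way, with $Y'$ and $\beta$.

\emph{The first moment.} Put $z=\alpha/\sigma$. Form a random integer $M_0$ by including each allowed prime $\ell\le X^{1/\cL^2}$ independently with probability $z/(\ell+z)$. For $3\le y\le X$, the mean of $\omega(M_0,y)$ is $\alpha\log\log y+O(\log\cL)$ and its variance is $O(\cL)$. By Kolmogorov's inequality, with probability $1-o(1)$ the integer $M_0$ satisfies \eqref{eq:regular} with $\frac12\cL^{2/3}$ on the right.

Each such $M_0$ is at most $X^{2/\cL}$ and has probability $M_0^{-1}(\log X)^{\alpha\log z-\alpha+o(1)}$. Multiplying it by any allowed prime in $(Y/M_0,2Y/M_0]$ gives an element of $\mathcal A$, and these elements are distinct. Thus $|\mathcal A|\ge Y(\log X)^{\alpha-\alpha\log z-1-o(1)}$. Treating $\mathcal A'$ likewise, we obtain
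\begin{equation}\label{eq:first}
|\mathcal A||\mathcal A'|\ge YY'(\log X)^{-\vartheta+\nu\log\sigma-o(1)}.
\end{equation}
Only $O(YY'R^{-11})$ pairs $(M,M')$ have a common factor, and we discard them.

\emph{The second moment.} We claim that the number of solutions of $M_1M_1'=M_2M_2'$ in the remaining pairs is at most
\begin{equation}\label{eq:second}
YY'(\log X)^{-\vartheta+o(1)}.
\end{equation}
Every solution can be written as
\[
M_1=n_1n_2,\qquad M_2=n_1n_3,\qquad M_1'=n_3n_4,\qquad M_2'=n_2n_4.
\]
Let $V$ be the power of $2$ with $V\le n_2<2V$. Then
\begin{equation}\label{eq:ranges}
n_2,n_3\le4V,\qquad n_1\le2Y/V,\qquad n_4\le2Y'/V.
\end{equation}

If $V\le\sqrt Y$, put $y=4V$. If $V>\sqrt Y$, put $y=X$. In the second case, observe that $M_1$ and $M_2'$ have the same prime factors above $2Y'/V$. By \eqref{eq:regular},
\[
(\alpha-\beta)\bigl(\cL-\log\log(2Y'/V)\bigr)\le4\cL^{2/3}.
\]
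So in this case each bound in \eqref{eq:ranges} has logarithm $(\log X)^{1-o(1)}$.

Define multiplicative functions $g,g'$, supported on squarefree integers, by
\[
(g(\ell),g'(\ell))=
\begin{cases}
(\alpha/\sqrt\nu,\ \beta/\sqrt\nu),&\ell\le y,\\
(\sqrt\alpha,\ \sqrt\beta),&\ell>y.
\end{cases}
\]
For every solution, \eqref{eq:regular} gives
\[
g(M_1)g(M_2)g'(M_1')g'(M_2')=(\log X)^{s+o(1)}(\log y)^{-\mu}.
\]
The left side equals $g(n_1)^2\,(gg')(n_2)\,(gg')(n_3)\,g'(n_4)^2$. Sum this over \eqref{eq:ranges}, using for each variable the bound
\[
\sum_{n\le x}G(n)\ll\frac x{\log x}\exp\Bigl(\sum_{\ell\le x}\frac{G(\ell)}\ell\Bigr)\qquad(x\ge2).
\]
It holds for nonnegative multiplicative $G$ supported on squarefree integers and bounded at primes \cite[Theorem~01]{HT}. In both cases the sum is at most $YY'(\log X)^{\nu-2+o(1)}(\log y)^{-2}$.

Since $\mu<1$ and $y\ge4V$, the number of solutions with a given $V$ is at most $YY'(\log X)^{-\vartheta+o(1)}/\log4V$. Summing over $V$ proves \eqref{eq:second}.

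By Cauchy--Schwarz, \eqref{eq:first} and \eqref{eq:second}, there are at least
\[
YY'(\log X)^{-\vartheta+2\nu\log\sigma-o(1)}
\]
distinct products. Finally, $\vartheta-2\nu\log\sigma<0.516$.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{A counting theorem for eigenforms}

\begin{theorem}\label{thm:general}
Let $f$ and $p$ be as in \S\ref{ss:notation}, and let $\cP$ be a Chebotarev set of density at least $0.9999$. Let $X$ be sufficiently large in terms of $N$, $\kappa$ and $\cP$. Suppose that
\begin{equation}\label{eq:hyp}
\sum\frac1L\le\frac1{\log X},
\end{equation}
the sum being over the levels $1<L\le X$ which are not attained and whose prime factors lie in $\cP$ and exceed $R$. Then
\[
\#\{d\in\cD:\ d\le X\}\ge\sqrt X\,(\log X)^{0.731}.
\]
\end{theorem}

\begin{proof}
We may assume that the left side is at most $\sqrt X\log X$. For each integer in Proposition~\ref{prop:divisors}, fix one factorization $MM'$. Multiply by the primes $\ell_1\in\cP\setminus\{p\}$ in $(R^2,2R^2]$. This gives at least
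\[
R^6Y^2(\log X)^{-0.516-o(1)}
\]
distinct levels of the form \eqref{eq:L}. We check that almost all are good.

By \eqref{eq:hyp}, at most $32R^6Y^2/\log X$ of them fail (G1). An integer $d\le X$ has at most $(\log X)^{O(\cL)}=R^{o(1)}$ squarefree divisors with at most $3\cL$ prime factors. Since $\sqrt X\asymp R^7Y^2$, at most $R^{11/2+o(1)}Y^2$ levels fail (G2).

On primes not dividing $N$, each $\chi_d$ with $d\le X$ basic agrees with a primitive character of conductor at most $4X$. Each such character arises from at most $(\log X)^{O(1)}$ basic $d\le X$. By Lemma~\ref{lem:sieve} and the divisor bound, only $X^{o(1)}$ levels fail (G3).

Apply Proposition~\ref{prop:production} to every good $L$. We obtain at least
\[
R^7Y^2(\log X)^{\alpha\log2-0.516-o(1)}
\]
triples $(L,\ell_2,d)$ with $d\in\cD$, $d\le X$, and $d=MM'\ell_1\ell_2n$ for some $n\le R^{11}$. The integer $d$ determines $MM'$, which is the product of its prime factors above $R^{11}$. The cofactor is at most $4R^{14}$, so it has at most $14$ prime factors above $R$. Hence each $d$ occurs in at most $14^2$ triples. By \eqref{eq:numbers}, $\alpha\log2-0.516>0.731$.
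\end{proof}

For the applications we use the usual sieving of Fourier expansions; compare \cite[\S2.2]{Beckwith} and \cite[\S2.3]{Hoang}. Let $4\mid m$, and take a set of classes modulo $m$ which is stable under multiplication by squares of units. Keeping only the terms whose exponents lie in these classes takes a form on $\Gamma_0(N)$ to one on $\Gamma_0(Nm^2)$. This operation is a finite linear combination of translations, and it preserves \eqref{eq:hecke} for $\ell\nmid Nm$.

\subsection{Proof of the Main Theorem}

\emph{The modular form.} Adjoin to $S_0$ the least prime $s_0\ge5$ outside the three sets with $s_0\not\equiv0,1\pmod p$. This keeps $p$ admissible, and $s_0$ takes only finitely many values as $p$ varies.

Let $H(n)$ be the Hurwitz class number. By Zagier \cite{Zagier}, $\sum H(n)q^n$ is the holomorphic part of a weight $3/2$ form of moderate growth on $\Gamma_0(4)$. Its nonholomorphic part is supported on the exponents $-u^2$ with $u\in\ZZ$. Keep only the exponents $n$ such that
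\begin{itemize}[leftmargin=*]
\item $n\equiv3\pmod4$, or $n\equiv4,8\pmod{16}$;
\item $\bigl(\frac{-n}\ell\bigr)=\pm1$ for $\ell\in S_\pm$;
\item each prime of $S_0$ divides $n$ exactly once.
\end{itemize}
The condition at $s_0$ removes the nonholomorphic part and all nonintegral coefficients. We obtain a form $f$ as in \S\ref{ss:notation}, with $\kappa=1$ and $\lambda_\ell=\ell+1$. The primes dividing its level $N$ are $2$ and those of the three sets.

The basic indices in the support of $f$ are the integers $|D|$, where $D<0$ is a fundamental discriminant with the prescribed local behaviour, and $a(|D|)=h(D)$. It remains to verify \eqref{eq:hyp} for the set of all primes, uniformly in $p$.

\emph{Primes not congruent to $1$.} Let $L\le X$ be a level whose prime factors exceed $R$. Write $L=L_1L_2$, where $L_2$ is the product of its prime factors congruent to $1$ modulo $p$. Fix $L_1$.

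For each prime $\ell\in(X,2X]$ with $\ell\not\equiv0,1$, apply Wiles's theorem after adjoining the primes of $L_1\ell$ to $S_0$. It shows that $L_1\ell$ is attained. By Lemma~\ref{lem:attained}(a), $L_1\ell$ divides an element of $\cD$ that is at most $X^{11}$. Each element arises from at most $11$ primes $\ell$. By Lemma~\ref{lem:primes}(a), $\cD$ therefore contains $\gg X/\log X$ multiples of $L_1$ up to $X^{11}$. Their quadratic characters are primitive and distinct.

\emph{Primes congruent to $1$.} Wiles's theorem does not allow these in $S_0$, so we average over $L_2$. Let $\mathcal Q$ be the set of primes $\ell\equiv1$ in $(R,X]$. Use Lemma~\ref{lem:sieve} with the sequence equal to $V/(\ell+1)$ on $\mathcal Q\cap(V,2V]$, for each $V=2^iR$, and zero elsewhere.

Among the multiples of $L_1$ just found, choose successively $d_1,\dots,d_J$, where $J=\lceil(\log X)^6\rceil$, and put $\psi_i=\chi_{d_i}$. We require that no $\psi_i$ be biased, and that no $\psi_i\psi_j$ with $i\ne j$ be induced by a biased primitive character. Each earlier choice excludes only $X^{o(1)}$ candidates, so this is possible. A product $\psi_i\psi_j$ differs from its primitive character at $O(\log X)$ primes. Consequently
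\begin{equation}\label{eq:unbiased}
\sum_{\ell\in\mathcal Q}\frac{\psi(\ell)}{\ell+1}\ll(\log X)^{-3}
\qquad\text{for }\psi=\psi_i\text{ and for }\psi=\psi_i\psi_j\ (i\ne j).
\end{equation}

Form $L_2$ at random by including each $\ell\in\mathcal Q$ independently with probability $1/(\ell+1)$. Put
\[
\xi_i=\prod_{\ell\mid L_2}(1-\psi_i(\ell)).
\]
If some $\xi_i\ne0$, then $(\ell+1)(1-\psi_i(\ell))\not\equiv0$ for all $\ell\mid L_2$. By Lemma~\ref{lem:attained}(b), $L_1L_2$ then does not occur in \eqref{eq:hyp}.

The expectations of $\xi_i$ and $\xi_i\xi_j$ are Euler products, and \eqref{eq:unbiased} gives
\[
\EE\,\xi_i=1+O((\log X)^{-3}),\qquad
\EE\,\xi_i\xi_j=1+O((\log X)^{-3})\quad(i\ne j).
\]
Also $\EE\,\xi_i^2\le\prod_{\ell\in\mathcal Q}(1+3/\ell)\le(\log X)^3$. The probability that every $\xi_i$ vanishes is thus at most
\[
\EE\Bigl(1-\frac1J\sum_{i=1}^J\xi_i\Bigr)^2\ll(\log X)^{-3}.
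\]

A given $L_2$ has probability $L_2^{-1}\prod_{\ell\in\mathcal Q}(1+1/\ell)^{-1}$. Summing over $L_1$ with weight $1/L_1$, we find that the sum in \eqref{eq:hyp} is
\[
\ll(\log X)^{-3}\prod_{R<\ell\le X}(1+1/\ell)\ll(\log X)^{-2}.
\]
Theorem~\ref{thm:general} now applies. All estimates are uniform in $p$, and only finitely many forms $f$ occur. So the threshold for $X$ depends only on $S_+,S_-,S_0$. \qed

\subsection{Proof of Theorem~\ref{thm:cusp}}
Choose a basic $d_1$ with $a(d_1)\ne0$, and let $d_0$ be its largest divisor composed of primes dividing $N$. Sieve $f$ so as to keep only the exponents $d_0n$ with $(n,N)=1$. The new level has the same prime factors as $N$. Every basic index in the new support is $d_0$ times a squarefree integer.

Let $p\nmid Na(d_1)$ be large. Let $\cP$ be the set of primes $\ell\nmid Np$ with
\[
\lambda_\ell\not\equiv\pm(\ell+1)\ell^{\kappa-1}.
\]
By Ribet's theorem \cite{Ribet}, the image of the mod $p$ Galois representation of the newform contains $\SL_2(\FF_p)$. Taking commutators, we see that its joint image with the cyclotomic character contains $\SL_2(\FF_p)\times\{1\}$. In each coset of this subgroup, at most $p^2+p$ of the $p^3-p$ elements have a given trace. Thus $\cP$ is a Chebotarev set of density at least $1-2/(p-1)\ge0.9999$.

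Once $R>d_1$, Lemma~\ref{lem:attained}(b), applied with $L=1$ and $d=d_1$, shows that the sum in \eqref{eq:hyp} is empty. Theorem~\ref{thm:general} completes the proof. \qed

\end{document}
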